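# Exact Order of Functional Convergence for Second-Derivative Generalized Summation-By-Parts Discretizations With and Without Adjoint Consistency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of convergence of linear functionals when a one-dimensional, variable-coefficient diffusion problem is discretized with diagonal-norm generalized summation-by-parts (SBP) operators and simultaneous approximation terms (SATs). The steady error is governed by two integers attached to the operator, a volume order $\mu\ge 2p$ and a flux order $s$. Every conservative scheme that is stable with a margin attains order $\min(\mu,s)$, and order $\min(\mu,2s)$ if it is adjoint consistent. Nothing is assumed about the accuracy of the discrete solutions or the regularity of the mesh, and the orders are exact for the standard centered SATs. It follows that order $2p$ does not require adjoint consistency. For a narrow-stencil operator with boundary nodes, the two boundary rows can be chosen so that all such schemes attain order $2p$ if and only if the operator has at least $2p+1$ nodes. We also construct operators for which all such schemes attain order $2p$ for the unsteady problem.

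## 1 Introduction

Functionals of an SBP-SAT solution can converge faster than the solution itself. Hicken and Zingg [10] traced this to adjoint consistency. Their analysis was extended to unsteady problems by Berg and Nordström [2], to narrow-stencil operators by Eriksson [7], and to multidimensional operators in [13, 15].

The closest earlier work is that of Worku and Zingg [14]. For steady diffusion, they obtain order $2p$ with degree $p$ wide-stencil and degree $p+1$ narrow-stencil operators. They assume that the scheme is adjoint consistent, and that the discrete primal and adjoint solutions exist and have $O(h^{p+1})$ pointwise errors. Their stability theorem also requires an invertible boundary-derivative matrix.

The Baumann–Oden (BO) and Carpenter–Nordström–Gottlieb (CNG) SATs are adjoint inconsistent. In the narrow-stencil experiments of [14], they reach order $2p$ for $p\le2$ but not for $p=3,4$. For discontinuous Galerkin methods, the corresponding loss of accuracy was analyzed by Larson and Niklasson [11] and exhibited numerically for odd degrees by Guzmán and Rivière [9]. The usual remedy is a very large penalty [1]. We know of no general order $2p$ theorem for diagonal-norm SBP discretizations of diffusion without adjoint consistency.

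This paper has three objectives. The first is to find the exact order of the functional error (Theorems 1 and 2), under a stability condition that all four SATs of [14] satisfy without any invertibility assumption (Theorem 3). The second is to show that the loss of order with adjoint inconsistent SATs can be removed through the choice of boundary derivative, with penalties of the usual size (Theorems 4 and 5). The third is to extend order $2p$ to the unsteady problem (Theorem 6).

Section 2 introduces the operators and their two orders, and Section 3 states the discretization. The main results are proved in Section 4, and Section 5 concludes.

## 2 Preliminaries

The mesh is $0=x_0<\dots<x_K=1$, with elements $\Omega_k=[x_{k-1},x_k]$ of length $h_k$ and $h=\max h_k$. As in [14], the reference operator is fixed and the elements are refined. Its nodes are $0\le\xi_1<\dots<\xi_n\le1$. A function used as a vector stands for its nodal values, and $\mathbb P^m$ is the space of polynomials of degree at most $m$.

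Let $D=H^{-1}Q$ be a first-derivative SBP operator of degree $p\ge1$. Thus $H$ is positive and diagonal, $Q+Q^T=R_r^TR_r-R_\ell^TR_\ell$, and on $\mathbb P^p$ the matrix $D$ differentiates exactly while the rows $R_\ell,R_r$ evaluate exactly at $0,1$. These conditions imply that $H$ integrates $\mathbb P^{2p-1}$ exactly. Let $R$ be the $2\times n$ matrix with rows $R_\ell,R_r$. The operator *has boundary nodes* if these rows select the first and last entries.

**Definition 1** ([4, 14]). A second-derivative operator approximating $(\lambda U')'$ has the form
$$D^{(2)}(\lambda)=H^{-1}\big[-M(\lambda)+R^TB(\lambda)\big],\qquad M(\lambda)=\sum_i\lambda(\xi_i)\bar M_i,$$
with symmetric positive semidefinite $\bar M_i$. The rows of $B(\lambda)$ are $D_\ell=-R_\ell\Lambda D_b$ and $D_r=R_r\Lambda D_b$, where $\Lambda=\operatorname{diag}\lambda(\xi_i)$.

- For a *wide-stencil* operator, $D_b=D$ and $M(\lambda)=D^TH\Lambda D$. We put $d=p$.
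- For a *narrow-stencil* operator, $D^{(2)}(\lambda)U$ is exact when $\deg\lambda+\deg U\le p+1$, and the rows of $D_b$ used by $R$ differentiate $\mathbb P^{p+1}$ exactly. We put $d=p+1$.

Write $\operatorname{tr}W=(-W(0),W(1))^T$ and $b(W)=-HW'+R^T\operatorname{tr}W$. Both types of operator satisfy $B(\lambda)1=0$ and
$$M(\lambda)U=b(\lambda U'),\quad B(\lambda)U=\operatorname{tr}(\lambda U')\qquad\text{if }\deg\lambda+\deg U\le d,\tag{2.1}$$
$$M(W)\xi=b(W)\qquad\text{if }\deg W\le p,\tag{2.2}$$
$$V^Tb(W)=\int_0^1WV'\qquad\text{if }\deg V\le p,\ \ \deg V+\deg W\le2p.\tag{2.3}$$
The factorization of $B$ is not needed in the analysis. We therefore admit any $B(\lambda)$ that is linear in the nodal values of $\lambda$, annihilates constants, and satisfies (2.1).

**Assumption 1.** The nullspace of $M(1)$ consists of the constants, and $B(1)$ has rank two.

This is assumed throughout. The first condition is the conclusion of the nullspace lemma of [14]. The second follows from (2.1) when $d\ge2$, and hence holds for every narrow-stencil operator.

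On an interval $I=[x,x+\eta]$, put $\hat W(\xi)=W(x+\eta\xi)$ and
$$H_I=\eta H,\qquad M_I=M(\hat\lambda)/\eta,\qquad B_I=B(\hat\lambda)/\eta.$$
For $I=\Omega_k$ we use the subscript $k$, and the rows of $B_k$ are $D_{\ell k},D_{rk}$. We take $\lambda$ bounded away from zero and bounded in $C^1$ on each element. Then $\lambda_{\min}M(1)\preceq M(\hat\lambda)\preceq\lambda_{\max}M(1)$ and $B(\hat\lambda)=\hat\lambda(0)B(1)+O(h)$. Hence, for small $h$, the matrix $\Gamma_k=B_kM_k^+B_k^T$ satisfies
$$c\,h_k^{-1}|y|^2\le y^T\Gamma_ky\le C\,h_k^{-1}|y|^2\qquad(y\in\mathbb R^2),\tag{2.4}$$
where $+$ denotes the pseudoinverse. We always take $h$ this small.

Given a flux $W$ on $I$, let $\varepsilon(W)=1^Tb(\hat W)$, which is the quadrature error for $W'$. Define the local solution $NW\in\mathbb R^n$ by
$$M_INW=b(\hat W)-\varepsilon(W)R_\ell^T,\qquad R_\ell NW=0.$$
Its energy defect and flux defect are
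$$\omega(W,Z)=(NZ)^TM_INW-\int_I\frac{WZ}{\lambda},\qquad \delta(W)=B_INW-\operatorname{tr}\hat W+(\varepsilon(W),0)^T.$$

**Definition 2.** The *volume order* $\mu$ is the largest integer such that $\varepsilon$ and $\omega$ are $O(\eta^{\mu+1})$ for all smooth $\lambda>0$, $W$, $Z$. The *flux order* $s$ is the largest integer such that $\delta=O(\eta^s)$ for all smooth $\lambda>0$ and $W$.

Neither order involves the SATs, and $\mu$ does not involve $B$. For $1\le m\le\mu$ and $1\le m'\le s$,
$$|\varepsilon|\le C\eta^{m+1}\|W'\|_{C^m(I)},\quad |\omega|\le C\eta^{m+1}\|W\|_{C^m(I)}\|Z\|_{C^m(I)},\quad |\delta|\le C\eta^{m'}\|W\|_{C^{m'}(I)},\tag{2.5}$$
where $C$ depends on $\lambda_{\min}$ and the corresponding norm of $\lambda$. Indeed, replacing the functions by their Taylor polynomials changes the defects by at most these amounts. For polynomials, the defects are smooth in $\eta$ and in the coefficients, so the bounds in Definition 2 are locally uniform.

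To estimate $\mu$, we first show that positivity forces $\bar M_i$ to see only the derivative at $\xi_i$. The argument is of Korovkin type.

**Lemma 1.** *We have $\bar M_iP=P'(\xi_i)\bar M_i\xi$ for $P\in\mathbb P^p$, and $\xi^TM(Y)\xi=\int_0^1Y$ for $Y\in\mathbb P^{2p-1}$.*

*Proof.* Since $M(1)1=0$ and $\bar M_i\succeq0$, each $\bar M_i$ annihilates constants. So the first identity holds on $\mathbb P^1$. Suppose that it holds on $\mathbb P^k$, where $k\le p$. A monomial $Y$ of degree at most $p+k-1$ equals $WP'$ with $W\in\mathbb P^p$ and $P\in\mathbb P^k$. By (2.2) and (2.3),
$$\xi^TM(Y)\xi=P^TM(W)\xi=P^Tb(W)=\int_0^1Y.$$
If $k=p$, we are done. Otherwise, let $P=\xi^{k+1}$ and $y_i=P-P'(\xi_i)\xi$. Then
$$\sum_iy_i^T\bar M_iy_i=P^TM(1)P-2P^TM(P')\xi+\xi^TM(P'^2)\xi=(1-2+1)\int_0^1P'^2=0,$$
where the last term uses $2k\le p+k-1$. Hence $\bar M_iy_i=0$ for every $i$, which completes the induction. ∎

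**Proposition 1.** *We have $\mu\ge2p$ and $d\le s\le n-1$. If $H$ is not exact on $\mathbb P^{2p}$, then $\mu=2p$. Moreover, if $\lambda U'=W$, then*
$$|NW-(U-U(x))|\le C\eta^{p+1}\|W\|_{C^p(I)}.\tag{2.6}$$

*Proof.* The accuracy of the quadrature gives $\varepsilon=O(\eta^{2p+1})$, and no better unless $H$ is exact on $\mathbb P^{2p}$.

Let $\bar U=(\hat U-U(x))/\eta$, so that $\hat\lambda\bar U'=\hat W$. The Taylor terms of $\hat\lambda$ and $\bar U$ are multiples of $\eta^i\xi^i$ and $\eta^{j-1}\xi^j$, with $j\ge1$. By (2.1), both $M(\hat\lambda)\bar U-b(\hat W)$ and $B(\hat\lambda)\bar U-\operatorname{tr}\hat W$ are $O(\eta^d)$. Therefore $\eta^{-1}NW-\bar U=O(\eta^d)$ modulo constants, and $s\ge d$. Since $R_\ell\bar U=O(\eta^p)$, we also obtain (2.6), with uniformity as in (2.5).

Define $\bar V$ from $Z$ in the same way. Expanding
$$(\eta^{-1}NZ-\bar V)^TM(\hat\lambda)(\eta^{-1}NW-\bar U)=O(\eta^{2d})$$
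gives $\omega/\eta=\mathcal B(\hat\lambda,\bar U,\bar V)+O(\eta^{2p})$, where
$$\mathcal B(\lambda,U,V)=V^Tb(\lambda U')+U^Tb(\lambda V')-V^TM(\lambda)U-\int_0^1\lambda U'V'.$$
It suffices to show that this trilinear form vanishes for $(\lambda,U,V)=(\xi^i,\xi^j,\xi^l)$ with $i+j+l\le2p+1$. By symmetry, take $1\le j\le l$, so that $j\le p$. With $W=\lambda U'$, (2.3) and Lemma 1 give
$$\mathcal B=V^T[b(W)-M(W)\xi].$$
This vanishes by (2.2) if $\deg W\le p$. Otherwise $l<p$, and both terms equal $\int_0^1WV'$, again by (2.3) and Lemma 1. Thus $\mu\ge2p$.

Finally, take $\lambda=1$ and an integer $m\le s$. By scaling, $\delta(W)=0$ on $[0,1]$ for $W\in\mathbb P^{m-1}$. The identity $D^{(2)}NW=W'+H^{-1}R^T\delta(W)$ shows that the range of $D^{(2)}$ contains $\mathbb P^{m-2}$. Since $D^{(2)}$ annihilates $1$ and $\xi$, its rank is at most $n-2$. Hence $m\le n-1$. ∎

## 3 Model Problem and SBP-SAT Discretization

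With $\lambda=\lambda(x)$ and the boundary configuration analyzed in [14], the problem and functional are
$$U_t-(\lambda U')'=F,\qquad U|_{x=0}=U_D,\qquad \lambda U'|_{x=1}=U_N,$$
$$\mathcal I(U)=\int_0^1GU+\psi_D\,\lambda U'|_{x=0}+\psi_N\,U|_{x=1}.$$
For global vectors $v=(v_1,\dots,v_K)$, put
$$(u,v)_H=\sum_kv_k^TH_ku_k,\qquad\langle u,v\rangle=\sum_kv_k^TM_ku_k,$$
with associated norm $\|v\|_H$ and seminorm $|v|_M$. At an interior point $x_k$, the jumps are
$$[v]_k=R_rv_k-R_\ell v_{k+1},\qquad[Dv]_k=D_{rk}v_k+D_{\ell,k+1}v_{k+1}.$$

The conservative schemes of [14, 15] require, for all $v$,
$$(\partial_tu_h,v)_H+a(u_h,v)=(F,v)_H+U_NR_rv_K+U_D(T_DR_\ell v_1-D_{\ell1}v_1),\tag{3.1}$$
where
$$\begin{aligned}a(u,v)={}&\sum_kv_k^T(M_k-R^TB_k)u_k+(T_DR_\ell v_1-D_{\ell1}v_1)R_\ell u_1+(R_rv_K)(D_{rK}u_K)\\&+\sum_{k=1}^{K-1}\Big\{R_rv_k\big(T_1[u]_k+T_3^-[Du]_k\big)+D_{rk}v_k\big(T_2^-[u]_k+T_4^-[Du]_k\big)\\&\qquad+R_\ell v_{k+1}\big(-T_1[u]_k+T_3^+[Du]_k\big)+D_{\ell,k+1}v_{k+1}\big(-T_2^+[u]_k+T_4^+[Du]_k\big)\Big\}\end{aligned}$$
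and $T_3^-+T_3^+=1$. The coefficients may vary from one interface to the next. The discrete functional is
$$I_h(u)=(G,u)_H+\psi_NR_ru_K+\psi_D\big[T_D(R_\ell u_1-U_D)-D_{\ell1}u_1\big].$$

**Definition 3.** The scheme is *stable with a margin* if $a(v,v)\ge\sigma|v|_M^2$ for all $v$, with $\sigma\in(0,1]$ independent of the mesh.

No control of the jumps is required, so penalty-free SATs are included. Mere energy stability would not suffice, because an energy stable scheme can have a singular matrix [8].

## 4 Theoretical Results

We compare the SBP-SAT solution with a conforming solution that does not depend on the SATs. This splits the functional error into a part governed by $\mu$ and a part governed by $s$. The unsteady problem is deferred to Section 4.5.

### 4.1 Adjoint Consistency and Conservation

Taking $v=1$ in (3.1) gives the conservation identity
$$T_D(R_\ell u_{h,1}-U_D)-D_{\ell1}u_{h,1}=U_N+(F-\partial_tu_h,1)_H.\tag{4.1}$$
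Put $\kappa=1+T_2^-+T_2^+$. The scheme is *adjoint consistent* if $\kappa=0$ and $T_4^-=T_4^+$ at every interface [14].

Call $\varphi$ *matched* if $[\varphi]_k=[D\varphi]_k=0$ at every interior point. If also $R_\ell\varphi_1=0$, substitution in $a$ gives $a(\varphi,\varphi)=|\varphi|_M^2$ and
$$a(v,\varphi)-a(\varphi,v)=\sum_{k=1}^{K-1}D_{rk}\varphi_k\Big(\kappa[v]_k+(T_4^--T_4^+)[Dv]_k\Big).\tag{4.2}$$

### 4.2 Functional Superconvergence

Consider the steady scheme with an arbitrary source vector $f$. Define the discrete fluxes $w_k=U_N+\sum_{i>k}1^TH_if_i$ and $q_k=(-w_{k-1},w_k)^T$. The *conforming solution* $u^c$ is the unique vector with
$$M_ku_k^c=H_kf_k+R^Tq_k,\qquad[u^c]_k=0,\qquad R_\ell u_1^c=U_D.$$
It exists because each right-hand side is orthogonal to $1$. Put
$$\delta_k=B_ku_k^c-q_k,\qquad\chi_k=M_k^+B_k^T\Gamma_k^{-1}\delta_k,$$
so that $B_k\chi_k=\delta_k$. By (2.4) and $\|M_k^+\|\le Ch_k$,
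$$|\chi|_M^2\le C\sum_kh_k|\delta_k|^2,\qquad|u^c|_M+|\chi|_M\le C\big(\max_k|w_k|+h\|f\|_H\big).\tag{4.3}$$

Let $z_k,\psi^c,\delta^*,\chi^*$ be the same objects for the data $(g,0,\psi_N)$ in place of $(f,U_D,U_N)$. Summing the equations for $\psi^c$ against $v$ gives
$$J(v):=(g,v)_H+\psi_NR_rv_K=\langle\psi^c,v\rangle+z_0R_\ell v_1-\sum_{k=1}^{K-1}z_k[v]_k.\tag{4.4}$$

**Lemma 2.** *A steady scheme that is stable with a margin has a unique solution $u_h$. With $C$ depending only on $\sigma$,*
$$|u_h-u^c|_M\le C|\chi|_M,\qquad|J(u_h-u^c)|\le C|\chi|_M\big(|\psi^c|_M+|\chi^*|_M\big).\tag{4.5}$$
*Furthermore,*
$$J(u_h-u^c)=\langle\chi^*,u_h-u^c\rangle-\sum_{k=1}^{K-1}z_k\Big(\kappa[u_h]_k+(T_4^--T_4^+)[Du_h]_k\Big).\tag{4.6}$$

*Proof.* The vector $u^c-\chi$ has boundary fluxes $q_k$. Adding a constant on each element turns it into a matched vector $\tilde u$ with $R_\ell\tilde u_1=U_D$. In the same way, $\psi^c-\chi^*$ gives a matched $\varphi$ with $R_\ell\varphi_1=0$. The interface SATs vanish on matched vectors. Hence, if $u_h$ is a solution and $e=u_h-\tilde u$, then for all $v$,
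$$a(\varphi,v)=J(v)-\langle\chi^*,v\rangle,\qquad a(e,v)=\langle\chi,v\rangle.\tag{4.7}$$
The symmetric part of $a$ is positive semidefinite, so
$$|a(\varphi,v)+a(v,\varphi)|\le2a(v,v)^{1/2}|\varphi|_M.\tag{4.8}$$

If $a(v,\cdot)=0$, then $|v|_M=0$, and (4.8) gives $a(\varphi,v)=0$. By (4.7), $J(v)=0$ for every $g$, so $v=0$. This proves unique solvability.

Taking $v=e$ in (4.7) gives $|e|_M\le|\chi|_M/\sigma$ and $a(e,e)\le|\chi|_M^2/\sigma$. Since $u_h-u^c=e-\chi$ modulo elementwise constants, the first bound in (4.5) follows.

By (4.4), $J(\tilde u-u^c)=-\langle\psi^c,\chi\rangle$. Combining this with (4.7) yields
$$J(u_h-u^c)=a(\varphi,e)-a(e,\varphi)+\langle\chi^*,u_h-u^c\rangle.$$
Now (4.2) gives (4.6). The second bound in (4.5) follows from (4.8) and $a(e,\varphi)=\langle\chi,\varphi\rangle$. ∎

For elementwise smooth functions, write $\|F\|_m^2=\sum_kh_k\|F\|_{C^m(\Omega_k)}^2$.

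**Theorem 1.** *Let the steady scheme be stable with a margin, and put*
$$\nu=\begin{cases}\min(\mu,2s)&\text{if it is adjoint consistent},\\ \min(\mu,s)&\text{otherwise}.\end{cases}$$
*If $1\le m\le\nu$ and $\lambda,F,G$ are elementwise $C^m$, then*
$$|\mathcal I(U)-I_h(u_h)|\le Ch^m\big(\|F\|_m+|U_D|+|U_N|\big)\big(\|G\|_m+|\psi_D|+|\psi_N|\big).$$
*The constant depends only on the reference operator, $\sigma$, $\lambda_{\min}$ and $\max_k\|\lambda\|_{C^m(\Omega_k)}$. In particular, order $2p$ holds if the scheme is adjoint consistent or if $s\ge2p$.*

*Proof.* Normalize both data factors to one, and take $f=F$, $g=G$. Let $W=\lambda U'=U_N+\int_x^1F$ and $Z=\psi_N+\int_x^1G$. Integration by parts gives
$$\mathcal I(U)=\psi_DW(0)+U_DZ(0)+\int_0^1WZ/\lambda.$$
By (4.1), $I_h(u_h)-\mathcal I(U)=E_V+E_S$, where
$$E_V=\psi_Dw_0+J(u^c)-\mathcal I(U),\qquad E_S=J(u_h-u^c).$$

Put $c_k=w_k-W(x_k)=\sum_{i>k}\varepsilon_i(W)$, and define $c_k^*$ from $Z$ in the same way. Both are $O(h^m)$ by (2.5). On $\Omega_k$ we have $u_k^c=N(W+c_k)$ modulo constants and $\delta_k=\delta(W+c_k)$. The same holds for the adjoint quantities. By (4.4),
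$$E_V=\psi_Dc_0+U_Dc_0^*+\sum_k\Big[\omega_k(W+c_k,Z+c_k^*)+\int_{\Omega_k}\frac{(W+c_k)(Z+c_k^*)-WZ}{\lambda}\Big].\tag{4.9}$$
Hence $E_V=O(h^m)$, by (2.5) and the Cauchy–Schwarz inequality.

By (2.5) and (4.3), $|\chi|_M$ and $|\chi^*|_M$ are $O(h^{\min(m,s)})$, and $|\psi^c|_M=O(1)$. So (4.5) gives $E_S=O(h^{\min(m,s)})$. For an adjoint consistent scheme, the sum in (4.6) vanishes and $E_S=O(h^{2\min(m,s)})$. The last assertion follows from Proposition 1. ∎

Call a family of SATs *centered* if $T_3^\pm=\frac12$, $T_4^\pm=0$ and $T_2^\pm=\theta$ for a fixed $\theta$, and if for each smooth $\lambda$ it is stable with a margin and satisfies
$$0\le T_1\le C/\min(h_k,h_{k+1}),\qquad0\le T_D\le C/h_1,$$
uniformly over all sufficiently fine meshes. Such a family is adjoint consistent exactly when $\theta=-\frac12$.

**Theorem 2.** *For every operator and every centered family of SATs, there are fixed smooth data, including $\lambda$, and quasi-uniform meshes with $h\to0$ on which*
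$$|\mathcal I(U)-I_h(u_h)|\ge c\,h^\nu,\qquad c>0.$$
*The same holds for every scheme of Theorem 1 if $\mu<s$, and for every adjoint consistent one if $\mu<2s$.*

*Proof.* Nonuniform meshes prevent cancellation between interfaces, as observed numerically in [9]. Let the element lengths cycle through $h,\tau h,\tau^2h$, with $\tau>0$ small and fixed. The constants below do not depend on $\tau$ or $h$.

*Step 1: the volume error.* We find data for which
$$E_V=E_0\frac{1+\tau^{\mu+1}+\tau^{2\mu+2}}{1+\tau+\tau^2}h^\mu+O(h^{\mu+1}),\qquad E_0\ne0.\tag{4.10}$$
If $H$ is not exact on $\mathbb P^\mu$, take $U=1$ and $G=x^\mu$. Then $E_V$ is the quadrature error for $G$, and (4.10) holds.

Otherwise, $c_k$ and $c_k^*$ are $O(h^{\mu+1})$. By the maximality of $\mu$, some smooth $\lambda,W,Z$ give $\omega=\eta^{\mu+1}\omega_0(x)+O(\eta^{\mu+2})$ with $\omega_0\not\equiv0$. Map an interval on which $\omega_0$ has one strict sign affinely onto $[0,1]$. Then (4.9) gives (4.10) with $E_0=\int_0^1\omega_0$.

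Together with the bounds on $E_S$ in the preceding proof, this establishes the last sentence of the theorem.

*Step 2: the equations for the jumps.* Now let the SATs be centered. Put
$$j(v)=(R_\ell v_1,[v]_1,\dots,[v]_{K-1}),$$
indexed from zero, and let $T$ be the diagonal matrix of the corresponding penalties. Let $M,B,\Gamma$ be block diagonal with blocks $M_k,B_k,\Gamma_k$.

Define $\Phi j\in\mathbb R^{2K}$ by placing $j_k/2$ at the right end of $\Omega_k$ and $-j_k/2$ at the left end of $\Omega_{k+1}$, for $1\le k<K$. Place $j_0$ at $x=0$ and zero at $x=1$. With $\Theta=\Phi\operatorname{diag}(-1,2\theta,\dots,2\theta)$,
$$a(u,v)=\langle u,v\rangle+j(v)^TTj(u)-(\Phi j(v))^TBu+(\Theta j(u))^TBv.$$

The difference $e=u_h-u^c$ therefore satisfies $a(e,v)=(\Phi j(v))^T\delta$. Adding elementwise constants to $v$ changes $j(v)$ arbitrarily and leaves $Mv$ and $Bv$ unchanged. Consequently,
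$$Me=-B^T\Theta j(e),\qquad Aj(e)=\Phi^T\delta,\qquad A:=T+\Phi^T\Gamma\Theta.$$
With $z=(0,z_1,\dots,z_{K-1})$, identity (4.6) becomes
$$E_S=-(\kappa z+\Theta^T\delta^*)^TA^{-1}\Phi^T\delta.\tag{4.11}$$

Given $j$, choose $v$ with $j(v)=j$ and $Mv=-\frac12B^T(\Theta-\Phi)j$. Writing $|y|_\Gamma^2=y^T\Gamma y$, we have $|v|_M^2=\frac14|(\Theta-\Phi)j|_\Gamma^2$ and
$$j^TAj=a(v,v)+\tfrac14|(\Theta+\Phi)j|_\Gamma^2\ge\tfrac\sigma2|\Phi j|_\Gamma^2.$$
Put $l_0=h_1$ and $l_k=\min(h_k,h_{k+1})$. By (2.4), $A$ is bounded and coercive for the norm $(\sum j_k^2/l_k)^{1/2}$. In the dual norm $\|y\|_*^2=\sum l_ky_k^2$, it follows that
$$y^TA^{-1}y\ge c\|y\|_*^2,\qquad|\tilde y^TA^{-1}y|\le C\|\tilde y\|_*\|y\|_*.\tag{4.12}$$

*Step 3: the case $\nu=\mu$.* On our meshes, $\sum l_k\le3\tau+h$. So (4.11) and (4.12) give $|E_S|\le C(\tau+h)h^\mu$. For small $\tau$ and $h$, the term (4.10) dominates.

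*Step 4: the case $\nu<\mu$.* Here $E_V=o(h^\nu)$. Choose smooth $\lambda,W$ with
$$\delta(W)=\eta^s(\alpha_\ell(x),\alpha_r(x))^T+O(\eta^{s+1}),\qquad(\alpha_\ell,\alpha_r)\not\equiv0.$$
We may assume $\alpha_r\not\equiv0$, since otherwise we reverse the cycle of lengths and use $\alpha_\ell$.

Let $y_k=\alpha_r(x_k)$ at interfaces between elements of lengths $h$ and $\tau h$, and $y_k=0$ elsewhere. Then $\|y\|_*^2$ is comparable to $\tau$. At all other interior points, $l_k=\tau^2h$. Thus
$$\Phi^T\delta=\tfrac12h^s(y+y'),\qquad\|y'\|_*^2\le C(\tau^2+h).$$
If $\kappa\ne0$, take $Z=\alpha_r$. Then $\kappa z+\Theta^T\delta^*=\kappa(y+y'')$, with the same bound on $y''$. If $\kappa=0$, then $\Theta=-\Phi$, and we take $Z=W$. In either case, (4.11) and (4.12) give
$$|E_S|\ge h^\nu\big(c\tau-C\tau^{3/2}-Ch^{1/2}\big).$$
Fix $\tau$ small and let $h\to0$. ∎

**Remark 1.** For a narrow-stencil operator, $2s\ge2p+2$. Every adjoint consistent scheme of Theorem 1 therefore has order exactly $\mu$ if $\mu\le2p+1$, and at least $2p+2$ otherwise. Its order is exactly $2p$ whenever $H$ is not exact on $\mathbb P^{2p}$.

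### 4.3 Stability Analysis

We use the borrowing argument of [3, 14] and show that it always leaves a margin. Let $\gamma_{\ell k},\gamma_{rk}$ be the diagonal entries of $\Gamma_k$. Choose weights with $\alpha_{\ell k}+\alpha_{rk}=1$, bounded below by a positive constant, and put $\beta^\pm=T_2^\pm+T_3^\pm-1$.

**Theorem 3.** *The scheme is stable with a margin if $T_4^-=T_4^+\ge0$ and*
$$T_1\ge\frac{(\beta^-)^2\gamma_{rk}}{4\alpha_{rk}}+\frac{(\beta^+)^2\gamma_{\ell,k+1}}{4\alpha_{\ell,k+1}}\quad\text{at each interior }x_k,\qquad T_D\ge\frac{\gamma_{\ell1}}{\alpha_{\ell1}}.\tag{4.13}$$

*Proof.* The contribution of $x_k$ to $a(v,v)-|v|_M^2$ is
$$T_1[v]_k^2+[v]_k\big(\beta^-D_{rk}v_k-\beta^+D_{\ell,k+1}v_{k+1}\big)+T_4^-[Dv]_k^2.$$
The contribution of $x=0$ is $T_D(R_\ell v_1)^2-2(R_\ell v_1)(D_{\ell1}v_1)$. Young's inequality and (4.13) give
$$a(v,v)\ge\sum_k\big(v_k^TM_kv_k-|Y_kB_kv_k|^2\big),\qquad Y_k^2=\operatorname{diag}\Big(\frac{\alpha_{\ell k}}{\gamma_{\ell k}},\frac{\alpha_{rk}}{\gamma_{rk}}\Big).$$
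The ratio $|Y_kB_kv_k|^2/v_k^TM_kv_k$ is at most the larger eigenvalue of $Y_k\Gamma_kY_k$. This $2\times2$ matrix has trace one. By (2.4), its determinant is at least some $\sigma>0$ independent of the mesh. Its larger eigenvalue is therefore at most $1-\sigma$. ∎

**Remark 2.** When $D_b$ is invertible, the conditions of [14] are stated in terms of $2R_r\Lambda V^+\Lambda R_r^T$ and its left counterpart, with $V=2D_b^{-T}MD_b^{-1}$ on each element. These numbers equal $\gamma_{rk}$ and $\gamma_{\ell k}$. The four SATs of [14] have $T_4^\pm=0$, equality in (4.13), and the following coefficients. Theorems 1 and 2 give the last column.

| SAT | $(T_2^-,T_2^+,T_3^-)$ | Order on general meshes |
|---|---|---|
| Bassi–Rebay (BR2) | $(-\frac12,-\frac12,\frac12)$ | exactly $\min(\mu,2s)$ |
| Local discontinuous Galerkin | $(-1,0,0)$ | at least $\min(\mu,2s)$, exact if $\mu<2s$ |
| BO | $(\frac12,\frac12,\frac12)$ | exactly $\min(\mu,s)$ |
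| CNG | $(0,0,\frac12)$ | exactly $\min(\mu,s)$ |

### 4.4 Superconvergence Without Adjoint Consistency

By Theorems 1–3, all schemes that are stable with a margin attain order $2p$ if and only if $s\ge2p$. We give two ways to arrange this. The first changes only $B$. It recovers the flux from the residual, in the spirit of Wheeler [12].

**Theorem 4.** *Consider a narrow-stencil operator for which $R$ has at least $2p-1$ zero columns. Keeping $H$, $M$ and $R$, one can choose $B$ so that $s\ge2p$. If instead $n\le2p$, then the BO and CNG SATs have order less than $2p$ for every admissible $B$.*

*For a narrow-stencil operator with boundary nodes, a choice of $B$ giving order $2p$ for all steady schemes that are stable with a margin therefore exists if and only if $n\ge2p+1$.*

*Proof.* The two columns of $H^{-1}R^T$ are independent and vanish at $2p-1$ common nodes. Their span thus meets $\mathbb P^{2p-2}$ only in zero. So there is a $2\times n$ matrix $X$ that annihilates $\mathbb P^{2p-2}$ and for which $XH^{-1}R^T$ is the identity. Define
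$$B(\lambda)=XH^{-1}M(\lambda).$$
This is linear in $\lambda$ and annihilates constants. For every $W$,
$$XH^{-1}b(W)=\operatorname{tr}W-XW'.$$
In (2.1), $(\lambda U')'$ has degree at most $p-1\le2p-2$, so $B$ is admissible. The same identity gives $\delta(W)=-X\hat W'$. Since $\hat W'(\xi)=\eta W'(x+\eta\xi)$ and $X$ annihilates $\mathbb P^{2p-2}$, this is $O(\eta^{2p})$.

If $n\le2p$, Proposition 1 gives $s<2p$, and Theorem 2 applies. ∎

For an operator with boundary nodes, the construction replaces the first and last rows of $D^{(2)}(\lambda)$ by polynomial extrapolations of $2p-1$ interior rows. The other rows are unchanged.

The second construction retains the factorization of $B$ in Definition 1. It uses superconvergence at mesh points, which goes back to Douglas and Dupont [5] for Galerkin methods.

Take any narrow-stencil operator with boundary nodes, and place a scaled copy on each of $2p$ equal *cells* of $[0,1]$. Identify coincident nodes, and assemble $H$, $Q$ and $M(\lambda)$ by summation. Call the $2p+1$ cell endpoints *junctions*. Let the first and last rows of $D_b$ evaluate, at $0$ and $1$, the derivative of the polynomial interpolating the junction values. We call the result the *composite operator*.

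**Theorem 5.** *The composite operator is a narrow-stencil operator in the sense of Definition 1. It satisfies Assumption 1 and has $s\ge2p$.*

*Proof.* The boundary terms of $Q+Q^T$ and of $b(W)$ cancel at interior junctions. So the SBP property and the first identity in (2.1) survive assembly. The second identity holds because $2p\ge p+1$. The assembled $\bar M_i$ are positive semidefinite. A null vector of $M(1)$ is constant on each cell, and hence constant.

On an interval of length $\eta$, the vector $NW$ is the conforming solution on the mesh of cells. On each cell it equals $N_c(W+c)$ modulo constants, where $N_c$ is the local solution operator of that cell and $c=O(\eta^{2p+1})$. Since $M_cN_c1=R_r^T-R_\ell^T$, its increment across the cell is
$$(N_c1)^TM_cN_c(W+c)=\int_{\rm cell}W/\lambda+O(\eta^{2p+1}),$$
by Proposition 1. With $\lambda U'=W$, the junction values of $NW$ thus equal those of $U-U(x)$ up to $O(\eta^{2p+1})$. Differentiating their interpolant gives $B_INW=\operatorname{tr}\hat W+O(\eta^{2p})$. ∎

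**Remark 3.** If only $m+1$ junctions are used in each boundary row, with $p+1\le m<2p$, the interpolation error dominates and $s=m$. Every such order therefore occurs for the BO and CNG SATs within Definition 1.

### 4.5 The Unsteady Problem

We adapt the quasi-projection of Douglas, Dupont and Wheeler [6].

**Theorem 6.** *Let $\lambda$ and $G$ be smooth, and let $U$ be smooth on $[0,1]\times[0,t_f]$. Let the scheme be stable with a margin. Suppose that either it is adjoint consistent or it uses a composite operator. With the initial vector $u^\star(0)$ defined in (4.17),*
$$\max_{0\le t\le t_f}|\mathcal I(U(t))-I_h(u_h(t))|\le Ch^{2p}.$$
*With nodal initial data, $\int_0^{t_f}\zeta\,[\mathcal I(U)-I_h(u_h)]\,dt=O(h^{2p})$ for every $\zeta\in C_c^\infty(0,t_f)$.*

*Proof.* In the adjoint consistent case, let "cell" mean element. We allow the weight $G$ in $J$ to be cellwise smooth, and compute $(G,v)_H$ and $\|G\|_{2p}$ cell by cell. Define
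$$\|v\|_-=\sup\{(G,v)_H:\|G\|_{2p}\le1\}.$$
Let $\mathcal Sv$ be the steady solution with source $v$ and zero boundary data.

*Step 1: bounds for $\mathcal S$.* By (4.3)–(4.5), every steady solution with $U_D=0$ satisfies
$$|J(u_h)|\le C\big(\max_k|w_k|+h\|f\|_H\big)\big(\|g\|_H+|\psi_N|\big).\tag{4.14}$$
Testing with elementwise constants shows that $\max_k|w_k|\le\|f\|_-$ when $U_N=0$. Hence
$$\|\mathcal Sv\|_H\le C\big(\|v\|_-+h\|v\|_H\big).\tag{4.15}$$
We claim that, whenever $\|G\|_{2p}+|\psi_N|\le1$,
$$|J(\mathcal Sv)|\le C\big(\|v\|_-+h^p\|v\|_H\big).\tag{4.16}$$

To prove this, put $Z=\psi_N+\int_x^1G$. We first find a vector $\psi$, of the form $N_c(Z+c)+c'$ on each cell with cellwise constants $c,c'$, such that
$$|\psi|_M\le C,\qquad J(\mathcal Sv)=(v,\psi)_H+O(h^p\|v\|_H).$$

For an adjoint consistent scheme, take $\psi=\psi^c$. The conforming solution with source $v$ satisfies $J(u^c)=\langle\psi^c,u^c\rangle=(v,\psi^c)_H$. By (4.3), (4.5) and (4.6), the remainder is at most $C|\chi^*|_M|\chi|_M\le Ch^p\|v\|_H$.

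For a composite operator, define $\psi$ by $a(\cdot,\psi)=J$. Then $J(\mathcal Sv)=(v,\psi)_H$ exactly. If $y$ vanishes at all junctions, then $Ry_k=B_ky_k=0$, so $\langle y,\psi\rangle=(G,y)_H$. On each cell, $M_c(\psi-N_cZ)$ is therefore supported at the endpoints and orthogonal to $1$. It is thus a multiple of $M_cN_c1$, and $\psi$ has the required form. If $u$ solves $a(u,\cdot)=J$, then (4.14) gives
$$\sigma|\psi|_M^2\le J(\psi)=a(u,\psi)=J(u)\le C.$$

In both cases, (4.14) also gives $\|\psi\|_H\le C$. The energy of $N_c1$ is comparable to the cell length $h_c$, so $\sum_{\rm cells}h_c(c^2+c'^2)\le C$. Let $\Psi$ be the cellwise primitive of $(Z+c)/\lambda$ with left value $c'$. Then $\|\Psi\|_{2p}\le C$, and (2.6) gives $\|\psi-\Psi\|_H\le Ch^{p+1}$. This proves (4.16).

*Step 2: the quasi-projection.* Let $\pi(t)$ be the steady discrete solution with source $F-U_t$ and the boundary data at time $t$. Define
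$$\rho_0=\pi-U,\qquad\rho_{i+1}=-\mathcal S\partial_t\rho_i,\qquad u^\star=\pi+\sum_{i=1}^p\rho_i.\tag{4.17}$$
The time derivatives of $U$ needed for $u^\star(0)$ are determined by the differential equation and the data.

For $\|G\|_{2p}+|\psi_N|\le1$, we have
$$J(\pi)=\int_0^1GU+\psi_NU|_{x=1}+O(h^{2p}).\tag{4.18}$$
In the adjoint consistent case, this is Theorem 1. In the composite case, $E_V$ is the volume error on the mesh of cells, so it is $O(h^{2p})$. Also $|E_S|\le C|\chi|_M=O(h^{2p})$, by (4.3), (4.5) and Theorem 5.

By (4.18) and the accuracy of the quadrature, $\|\rho_0\|_-\le Ch^{2p}$. Summing (2.6) over the elements gives $\|u^c-U\|_H\le Ch^p$, while (4.3) and (4.5) give $\|\pi-u^c\|_H\le C|\chi|_M\le Ch^p$. So $\|\rho_0\|_H\le Ch^p$. The same bounds hold for time derivatives. Induction with (4.15) and (4.16) now gives, for each fixed $m$ and $0\le i\le p$,
$$\|\partial_t^m\rho_i\|_-\le Ch^{2p},\qquad\|\partial_t^m\rho_i\|_H\le Ch^{p+i}.\tag{4.19}$$
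By (4.16), also $J(\rho_i)=O(h^{2p})$ for $1\le i\le p$.

*Step 3: the error.* The corrections telescope, so $e=u_h-u^\star$ satisfies
$$(e_t,v)_H+a(e,v)=-(\partial_t\rho_p,v)_H,\qquad e(0)=0,\qquad e_t(0)=-\partial_t\rho_p(0).$$
The energy estimate for the time derivative of this equation gives $\|e_t\|_H\le Ch^{2p}$. Since $e=-\mathcal S(e_t+\partial_t\rho_p)$, (4.14) gives $J(e)=O(h^{2p})$. Thus (4.18) holds with $u_h$ in place of $\pi$. By (4.1) and (4.19), the coefficient of $\psi_D$ in $I_h(u_h)$ is
$$U_N+\int_0^1(F-U_t)+O(h^{2p})=\lambda U'|_{x=0}+O(h^{2p}).$$
This proves the first assertion.

Nodal initial data add a solution $y$ of the homogeneous scheme with $y(0)=-\sum_{i=0}^p\rho_i(0)$. The vector $Y=\mathcal S^py$ also solves the homogeneous scheme. Iterating (4.15) and (4.16) gives
$$\|Y(t)\|_H\le\|\mathcal S^py(0)\|_H\le Ch^{2p}.$$
Since $y=-\mathcal Sy_t$, its contribution to $I_h$ is
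$$J(y)-\psi_D(y_t,1)_H=(-\partial_t)^{p+1}\big[J(\mathcal SY)+\psi_D(Y,1)_H\big].$$
The bracket is $O(h^{2p})$ by (4.14). Integration by parts against $\zeta$ finishes the proof. ∎

## 5 Conclusion

For diagonal-norm SBP discretizations of steady one-dimensional diffusion that are stable with a margin, functionals converge at order $\min(\mu,2s)$ with adjoint consistency and at order $\min(\mu,s)$ without it. These orders hold on arbitrary meshes and are exact for centered SATs. The role of adjoint consistency is thus to double the flux order, and the flux order can instead be raised through the boundary derivative. For a narrow-stencil operator with boundary nodes, it can be raised to $2p$ precisely when there are at least $2p+1$ nodes. Composite operators retain order $2p$ for the unsteady problem with every SAT that is stable with a margin.

The proofs use the fact that conservation determines all interface fluxes in one dimension. Whether a choice of boundary derivative can replace adjoint consistency in several dimensions is not settled here.

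## References

1. Arnold, D.N., Brezzi, F., Cockburn, B., Marini, L.D.: Unified analysis of discontinuous Galerkin methods for elliptic problems. SIAM J. Numer. Anal. 39 (2002)
2. Berg, J., Nordström, J.: Superconvergent functional output for time-dependent problems using finite differences on summation-by-parts form. J. Comput. Phys. 231 (2012)
3. Carpenter, M.H., Nordström, J., Gottlieb, D.: A stable and conservative interface treatment of arbitrary spatial accuracy. J. Comput. Phys. 148 (1999)
4. Del Rey Fernández, D.C., Zingg, D.W.: Generalized summation-by-parts operators for the second derivative with variable coefficients. arXiv:1410.5029
5. Douglas, J., Dupont, T.: Galerkin approximations for the two point boundary problem using continuous, piecewise polynomial spaces. Numer. Math. 22 (1974)
6. Douglas, J., Dupont, T., Wheeler, M.F.: A quasi-projection analysis of Galerkin methods for parabolic and hyperbolic equations. Math. Comp. 32 (1978)
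7. Eriksson, S.: A dual consistent finite difference method with narrow stencil second derivative operators. arXiv:1611.06187
8. Eriksson, S.: Inverses of SBP-SAT finite difference operators approximating the first and second derivative. arXiv:2004.08938
9. Guzmán, J., Rivière, B.: Sub-optimal convergence of non-symmetric discontinuous Galerkin methods for odd polynomial approximations. J. Sci. Comput. 40 (2009)
10. Hicken, J.E., Zingg, D.W.: Superconvergent functional estimates from summation-by-parts finite-difference discretizations. SIAM J. Sci. Comput. 33 (2011)
11. Larson, M.G., Niklasson, A.J.: Analysis of a family of discontinuous Galerkin methods for elliptic problems: the one dimensional case. Numer. Math. 99 (2004)
12. Wheeler, M.F.: A Galerkin procedure for estimating the flux for two-point boundary value problems. SIAM J. Numer. Anal. 11 (1974)
13. Worku, Z.A., Zingg, D.W.: Simultaneous approximation terms and functional accuracy for diffusion problems discretized with multidimensional summation-by-parts operators. arXiv:2012.07812
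14. Worku, Z.A., Zingg, D.W.: Stability and functional superconvergence of narrow-stencil second-derivative generalized summation-by-parts discretizations. arXiv:2102.04868
15. Yan, J., Crean, J., Hicken, J.E.: Interior penalties for summation-by-parts discretizations of linear second-order differential equations. arXiv:1612.08106
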